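\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bt}{\boldsymbol{\tau}}

\begin{document}

\title{A Short Proof of Universality for Random Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gurau proved that a trace invariant random tensor of rank $D\ge 3$ with properly uniformly bounded cumulants has the large $N$ limit of a Gaussian tensor. We give a short proof of this theorem. Each term of the cumulant expansion is compared with a single Wick pairing, by the triangle inequality in the symmetric group. The pairing is the better of two explicit candidates which differ by a transposition.

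The proof treats all invariants at once, connected or not, and bounds the relative error by $O(N^{-(D-2)/2})$. The same two candidates give universality for tensors with independent entries.
\end{abstract}

\section{Introduction}

A limit law is universal when it forgets most features of the model it comes from. The central limit theorem is the first example, and the limiting spectral laws of matrices with independent entries are the next. For matrices one cannot trade independence for unitary invariance, since invariant ensembles have many different limits.

Tensors of rank $D\ge3$ are more rigid. Following the discovery of their $1/N$ expansion \cite{expansion}, Gurau showed in \cite{Gurau} that invariance, together with a bound on the cumulants, already forces the large $N$ limit to be Gaussian. Only the covariance remembers the original distribution. The bound has been verified for quartic perturbations of the Gaussian measure at small coupling \cite{Gurau,DGR}, and the monograph \cite{book} gives a general account of the subject.

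The proof in \cite{Gurau} expands an expectation over doubled graphs with $D+1$ colors, and counts their faces using jackets and the degree. It then dismantles the higher cumulants by a repeated surgery, keeping track of faces and connected components. The case of equality is excluded at the last step by a structural lemma on minimal covering graphs. Melonic observables also receive a separate direct treatment.

Other routes to a Gaussian limit have since been found, under different hypotheses. Bonzom \cite{Bonzom} uses Schwinger--Dyson equations for melonic observables, assuming melonic dominance and factorization. Collins, Gurau and Lionni \cite[Section 5.4]{CGL} treat Gaussian measures perturbed by invariant potentials. Buc--d'Alch\'e and Lionni \cite{BL} treat tensors invariant under the full group $U(N^D)$. Smith \cite{Smith} works order by order in the couplings, with melonic interactions or melonic observables. For the theorem in its original generality we know of no proof essentially different from that of \cite{Gurau}.

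In this paper we prove the theorem in one step. A term of the cumulant expansion is indexed by a colored graph $\bt$. It is suppressed by the distance from $\bt$ to the observable, and by a penalty which comes from the scaling of the cumulants. We show that, unless $\bt$ is itself a Wick pairing, the penalty exceeds the distance from $\bt$ to some Wick pairing. By the triangle inequality the term is then smaller than the Gaussian contribution of that pairing. There is no induction and no analysis of equality cases, and nothing needs to be known about the dominant pairings of the observable.

The ingredients have precedents. The transposition distance is a standard tool for random matrices \cite{Biane,NS}. Its use for tensor invariants, including the formula for Gaussian expectations below, can be found in \cite{CGL,BL}. Exchanging two edges of a pairing is the move behind \cite[Lemma 6]{Gurau}, and a transposition argument also appears in \cite{Smith}. Closest to our lemma \ref{lem:key}, Berthold and Keppler \cite[Lemmas 1 and 3]{BK} bound Gaussian expectations of real rank three tensors from below by pairing along one color and then flipping two edges. What we add is to apply such a construction to the graph of the \emph{cumulants} rather than to the observable, to obtain a strict gain from parity alone, and to transfer this gain to every observable by the triangle inequality.

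The paper is organized as follows. Section \ref{sec:notation} states the two universality theorems of \cite{Gurau}, with error terms. Section \ref{sec:matrices} recalls the transposition distance and illustrates it for matrices. Section \ref{sec:tensors} contains the proofs. The main theorem uses only subsections \ref{sec:lemma}, \ref{sec:gauss} and \ref{sec:proof2} of that section, and no result of \cite{Gurau} is assumed. We do not address the separate question of which measures satisfy its hypothesis.

\section{Notation and Main Theorems}\label{sec:notation}

A tensor of rank $D$ is an array of complex numbers $\T_{\vec n}$, with $\vec n=(n^1,\dots,n^D)\in\{1,\dots,N\}^D$. We call the position $c$ of the index $n^c$ its color, and we write $S_k$ for the group of permutations of $\{1,\dots,k\}$.

\begin{definition}
A {\bf $D$-colored graph} with white vertices $1,\dots,k$ and black vertices $\bar1,\dots,\bar k$ is a tuple $\bs=(\sigma_1,\dots,\sigma_D)\in S_k^D$. Its edges of color $c$ join $v$ to $\overline{\sigma_c(v)}$, for $v=1,\dots,k$. We write $C(\bs)$ for its number of connected components.
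\end{definition}

These are the labeled closed bipartite $D$-colored graphs of \cite{Gurau}. Each of them defines a trace invariant operator and a trace invariant,
\begin{equation}
 \delta^{\bs}_{n\bar n}=\prod_{c=1}^D\prod_{v=1}^k\delta_{n^c_v\,\bar n^c_{\sigma_c(v)}}\;,\qquad
 \Tr_{\bs}(\T,\bar\T)=\sum_{n,\bar n}\delta^{\bs}_{n\bar n}\prod_{v=1}^k\T_{\vec n_v}\bar\T_{\vec{\bar n}_v}\;.
\end{equation}
The only graph with $k=1$ is the {\bf dipole}. We call a permutation $\eta\in S_k$ a {\bf pairing} and identify it with the graph $(\eta,\dots,\eta)$, which consists of $k$ dipoles. The pairings are exactly the graphs with $k$ connected components.

Now let $\T$ be random, with expectation $\mu_N$. As in \cite{Gurau}, all moments are finite and the distribution is even: a moment vanishes unless it contains as many entries of $\T$ as of $\bar\T$. The same then holds for the cumulants $\kappa$, and
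\begin{equation}\label{eq:momcum}
 \mu_N\Bigl[\prod_{v=1}^k\T_{\vec n_v}\bar\T_{\vec{\bar n}_v}\Bigr]
 =\sum_{\pi}\prod_{B\in\pi}\kappa\bigl[(\T_{\vec n_v})_{v\in B},(\bar\T_{\vec{\bar n}_w})_{\bar w\in B}\bigr]\;.
\end{equation}
Here $\pi$ runs over the partitions of the $2k$ vertices in which every block has equally many white and black vertices.

\begin{definition}\label{def:bounded}
The distribution is {\bf trace invariant} if, for every $k$, its cumulants can be written as
\begin{equation}\label{eq:cum}
 \kappa\bigl[\T_{\vec n_1},\bar\T_{\vec{\bar n}_1},\dots,\T_{\vec n_k},\bar\T_{\vec{\bar n}_k}\bigr]
 =\sum_{\bt\in S_k^D}N^{-2(D-1)k+D-C(\bt)}\,K(\bt,N)\,\delta^{\bt}_{n\bar n}\;.
\end{equation}
The coefficient $K(\bt,N)$ of the dipole is the {\bf covariance}, denoted $K_N$. The distribution is {\bf properly uniformly bounded} if $K_N$ has a finite limit $K$ and, for each fixed $\bt$, $|K(\bt,N)|$ stays bounded as $N\to\infty$.\footnote{In \cite{Gurau} the bound is displayed without the modulus. It is the bound on the modulus that is used in the proof there, and that is verified in its appendix A.}
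\end{definition}

The Gaussian tensor of covariance $K$ is the one whose only nonzero cumulant is $\kappa[\T_{\vec n},\bar\T_{\vec{\bar n}}]=KN^{-(D-1)}\delta_{\vec n\vec{\bar n}}$. We denote its expectations by $\langle\,\cdot\,\rangle_K$. We will see in subsection \ref{sec:gauss} that for each $\bs\in S_k^D$ there are integers $\Omega(\bs)$ and $R(\bs)\ge1$ such that
\begin{equation}\label{eq:OmegaR}
 \langle\Tr_{\bs}\rangle_K=K^kN^{1-\Omega(\bs)}\bigl(R(\bs)+O(N^{-1})\bigr)\;,
\end{equation}
where the error term does not depend on $K$. This formula determines $\Omega$ and $R$. For connected graphs they are therefore the convergence order and the number of minimal covering graphs of \cite{Gurau}.

\begin{definition}
The tensor $\T$ {\bf converges in distribution} to a Gaussian tensor of covariance $K$ if, for every $k$ and every connected $\bs\in S_k^D$,
\begin{equation}\label{eq:conv}
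 \lim_{N\to\infty}N^{-1+\Omega(\bs)}\,\mu_N[\Tr_{\bs}]=K^kR(\bs)\;.
\end{equation}
\end{definition}

We prove Theorems 1 and 2 of \cite{Gurau} in the following form. The implied constants may depend on $\bs$ and on the family of distributions, but not on $N$.

\begin{theorem}[Independent entries]\label{thm:iid}
Let $X$ be an even complex random variable with finite moments and variance $K$. Let the entries of $\T$ be independent copies of $N^{-(D-1)/2}X$. Then for every $D$-colored graph $\bs$,
\begin{equation}
 \mu_N[\Tr_{\bs}]=\langle\Tr_{\bs}\rangle_{K}+O\bigl(N^{1-\Omega(\bs)-D/2}\bigr)\;.
\end{equation}
In particular $\T$ converges in distribution to a Gaussian tensor of covariance $K$.
\end{theorem}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $D\ge3$, and let the distribution of $\T$ be trace invariant and properly uniformly bounded, with covariance $K_N\to K$. Then for every $D$-colored graph $\bs$,
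\begin{equation}\label{eq:main}
 \mu_N[\Tr_{\bs}]=\langle\Tr_{\bs}\rangle_{K_N}+O\bigl(N^{1-\Omega(\bs)-(D-2)/2}\bigr)\;.
\end{equation}
In particular $\T$ converges in distribution to a Gaussian tensor of covariance $K$.
\end{theorem}

Both theorems give \eqref{eq:conv} for disconnected graphs as well. We make no use of large $N$ factorization, which can fail for random tensors \cite{GJS}.

\section{Random Matrices}\label{sec:matrices}

Our only tool comes from the combinatorics of random matrices \cite{Biane,NS}. For $\alpha,\beta\in S_k$, let $d(\alpha,\beta)$ be the least number of transpositions whose product is $\alpha^{-1}\beta$. This is a distance on $S_k$.

Multiplying a permutation by the transposition $(u\,v)$ splits a cycle in two if $u$ and $v$ lie on the same cycle, and merges two cycles otherwise. Writing $\#$ for the number of cycles, we therefore have
\begin{equation}\label{eq:cycles}
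 d(\alpha,\beta)=k-\#(\alpha^{-1}\beta)\;,
\end{equation}
and
\begin{equation}\label{eq:parity}
 d\bigl(\alpha,\beta\circ(u\,v)\bigr)=d(\alpha,\beta)\pm1\qquad(u\ne v)\;.
\end{equation}

For two graphs we set $d(\bs,\bt)=\sum_{c}d(\sigma_c,\tau_c)$, which is a distance on $S_k^D$. In particular $d(\bs,\eta)=\sum_c d(\sigma_c,\eta)$ for a pairing $\eta$. The product $\delta^{\bs}_{n\bar n}\delta^{\bt}_{n\bar n}$ determines $\bar n$ in terms of $n$, and leaves one free index of color $c$ for each cycle of $\sigma_c^{-1}\tau_c$. Hence, in any rank,
\begin{equation}\label{eq:contract}
 \sum_{n,\bar n}\delta^{\bs}_{n\bar n}\delta^{\bt}_{n\bar n}=N^{Dk-d(\bs,\bt)}\;.
\end{equation}

As an illustration take $D=2$ and $\bs=(\mathrm{id},(1\,2))\in S_2^2$, so that $\Tr_{\bs}=\Tr[(\T^\dagger\T)^2]$. The second cumulants contribute $2K_N^2N$ to its expectation. The term $\bt=\bs$ of the fourth cumulant contributes $N^{-3}K(\bs,N)\,N^4$, which is of the same order. So for matrices the higher cumulants survive in the limit. Lemma \ref{lem:key} below shows that in rank $D$ they lose a factor of at least $N^{(D-2)/2}$.

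\section{Random Tensors}\label{sec:tensors}

\subsection{Colored Graphs and Pairings}\label{sec:lemma}

\begin{lemma}\label{lem:key}
Let $\bt\in S_k^D$ be a graph which is not a pairing. Then there is a pairing $\eta$ such that
\begin{equation}
 d(\bt,\eta)\le(D-1)\bigl(k-C(\bt)\bigr)-\frac{D-2}{2}\;.
\end{equation}
\end{lemma}

\noindent{\bf Proof:} Put $r=k-C(\bt)$. Since $r>0$, some connected component of $\bt$ contains two white vertices $u\neq v$. The two candidates are
\[
 \eta_1=\tau_1\;,\qquad \eta_2=\tau_1\circ(u\,v)\;.
\]
Both send every white vertex to a black vertex of the same component. Hence each $\tau_c^{-1}\eta_i$ preserves the set of white vertices of every component, and has at least $C(\bt)$ cycles. By \eqref{eq:cycles}, $d(\tau_c,\eta_1)$ and $d(\tau_c,\eta_2)$ are both at most $r$. By \eqref{eq:parity} they differ by one, so their sum is at most $2r-1$. For $c=1$ their sum is $1$. Adding over the colors,
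\[
 d(\bt,\eta_1)+d(\bt,\eta_2)\le 1+(D-1)(2r-1)=2(D-1)r-(D-2)\;.
\]
One of the two terms on the left is at most half of the right hand side. \qed

\subsection{Gaussian Expectations}\label{sec:gauss}

For the Gaussian tensor only the partitions into pairs contribute to \eqref{eq:momcum}, and the pairing $\eta$ contributes $K^kN^{-(D-1)k}\delta^{\eta}_{n\bar n}$. By \eqref{eq:contract},
\begin{equation}\label{eq:wick}
 \langle\Tr_{\bs}\rangle_K=K^k\sum_{\eta\in S_k}N^{k-d(\bs,\eta)}\;.
\end{equation}
This proves \eqref{eq:OmegaR}, with
\begin{equation}\label{eq:Omega}
 1-\Omega(\bs)=\max_{\eta\in S_k}\bigl(k-d(\bs,\eta)\bigr)
\end{equation}
and with $R(\bs)$ the number of pairings which attain the maximum.

\subsection{Proof of Theorem \ref{thm:iid}}\label{sec:proof1}

By independence, the cumulant of a block $B$ in \eqref{eq:momcum} vanishes unless all the multi-indices in $B$ coincide. When they do, it is a constant times $N^{-(D-1)|B|/2}$. The partitions into pairs therefore contribute exactly $\langle\Tr_{\bs}\rangle_K$ to $\mu_N[\Tr_{\bs}]$.

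Any other partition $\pi$ has a block with two white vertices $u\ne v$. Choose a pairing $\eta_1$ which matches vertices within the blocks of $\pi$. Then $\eta_2=\eta_1\circ(u\,v)$ does so too, and the index identifications imposed by $\pi$ include those of both pairings. By \eqref{eq:cycles} and \eqref{eq:parity}, the number of free indices of color $c$ is at most
\[
 k-\max_{i=1,2}d(\sigma_c,\eta_i)=k-\frac{d(\sigma_c,\eta_1)+d(\sigma_c,\eta_2)+1}{2}\;.
\]
Sum over $c$ and include the factor $N^{-(D-1)k}$. By \eqref{eq:Omega}, the exponent of $N$ in the contribution of $\pi$ is at most
\[
 k-\frac{d(\bs,\eta_1)+d(\bs,\eta_2)}{2}-\frac D2\;\le\;1-\Omega(\bs)-\frac D2\;.
\]
The number of partitions does not depend on $N$, so the estimate follows. Together with \eqref{eq:OmegaR} it gives \eqref{eq:conv}. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof2}

Substitute \eqref{eq:cum} into \eqref{eq:momcum}, numbering the white and the black vertices of each block in increasing order. A term of the result is a partition $\pi$ together with a graph on each block. Equivalently, it is a graph $\bt\in S_k^D$, the union of these graphs, together with a grouping $\pi$ of the connected components of $\bt$ into $|\pi|\le C(\bt)$ blocks. This term equals
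\[
 N^{-2(D-1)k+D|\pi|-C(\bt)}\,\Bigl(\prod_{B\in\pi}K(\bt|_B,N)\Bigr)\,\delta^{\bt}_{n\bar n}\;.
\]
Contracting with $\delta^{\bs}_{n\bar n}$ and using \eqref{eq:contract}, we obtain
\begin{equation}\label{eq:expansion}
 \mu_N[\Tr_{\bs}]=\sum_{\bt\in S_k^D}w_N(\bt)\;N^{\,k-(D-1)(k-C(\bt))-d(\bs,\bt)}\;,
\end{equation}
where
\[
 w_N(\bt)=\sum_{\pi}N^{-D(C(\bt)-|\pi|)}\prod_{B\in\pi}K(\bt|_B,N)\;.
\]
The number of terms in these sums does not depend on $N$, and each $w_N(\bt)$ is bounded by hypothesis.

If $\bt$ is a pairing, then $C(\bt)=k$. The grouping into $k$ separate dipoles contributes $K_N^k$ to $w_N(\bt)$, and all other groupings contribute $O(N^{-D})$. By \eqref{eq:wick} and \eqref{eq:Omega}, the pairings contribute to \eqref{eq:expansion} a total of
\[
 \langle\Tr_{\bs}\rangle_{K_N}+O\bigl(N^{1-\Omega(\bs)-D}\bigr)\;.
\]

If $\bt$ is not a pairing, take $\eta$ from lemma \ref{lem:key}. The lemma, the triangle inequality and \eqref{eq:Omega}, in this order, bound the exponent in \eqref{eq:expansion}:
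\begin{align*}
 k-(D-1)\bigl(k-C(\bt)\bigr)-d(\bs,\bt)
 &\le k-d(\bt,\eta)-d(\bs,\bt)-\tfrac{D-2}{2}\\
 &\le k-d(\bs,\eta)-\tfrac{D-2}{2}\\
 &\le 1-\Omega(\bs)-\tfrac{D-2}{2}\;.
\end{align*}
This proves \eqref{eq:main}. Since $D\ge3$ and $K_N\to K$, equations \eqref{eq:main} and \eqref{eq:OmegaR} give \eqref{eq:conv}. \qed

\end{document}
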